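\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,total={6in,10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\fvs}{fvs}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}

\title{Packing feedback vertex sets in planar digraphs with fixed digirth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dreyer, Pinlou and Valicov proved that an $n$-vertex planar digraph of digirth $g$ has a feedback vertex set of size at most $\frac{n-2}{g-2}$. We ask whether its vertices can even be partitioned into $g-2$ feedback vertex sets. This is a vertex version of Woodall's conjecture, and it would imply the planar case of that conjecture up to an additive error of $2$.

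For all planar digraphs, we prove that feedback vertex sets have a fractional packing of value $g-2$. This determines the largest fractional dichromatic number at digirth $g$ up to $O(g^{-3})$. We also partition the vertices into $g-2$ sets that each meet every clockwise directed cycle. We then show that any distribution on feedback vertex sets of a planar digraph can be replaced by $k$ such sets, with an excess of $O(k^{21/22})$ at each vertex, independently of $n$.

As a consequence, we obtain a partition into $(1-o(1))g$ feedback vertex sets whenever no cycle shorter than $g$ is close to being directed. For instance, every orientation of a planar graph of girth $g$ has $g-O(g^{43/44})$ disjoint feedback vertex sets. For these digraphs Woodall's conjecture therefore holds asymptotically, and in the stronger vertex form. Earlier bounds did not exceed $\frac g2$, even for feedback arc sets.
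\end{abstract}

\section{Introduction}

A set of vertices of a digraph $D$ that meets every directed cycle is a \emph{feedback vertex set}, and a set of arcs with the same property is a \emph{feedback arc set}. We write $\fvs(D)$ for the least size of a feedback vertex set. The \emph{digirth} of $D$ is the least length of a directed cycle.

For planar digraphs, the dependence of $\fvs$ on the digirth was recently determined almost exactly, improving on work of Esperet, Lemoine and Maffray~\cite{ELM}.

\begin{theorem}[Dreyer, Pinlou and Valicov, 2026~\cite{DPV}]\label{thm:DPV}
A planar digraph of digirth $g\ge3$ on $n$ vertices satisfies $\fvs\le\frac{n-2}{g-2}$. For $g=6$ and for each $g\ge8$, there are arbitrarily large such digraphs with $\fvs=\frac{g+2}{g^2}n-O(1)$.
\end{theorem}

For undirected planar graphs of girth $g$, the same upper bound follows from a theorem of Chen, Li and Wang~\cite{CLW}.

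The main conjectures of the area ask for many disjoint feedback sets rather than a single small one. Neumann-Lara~\cite{NL} conjectured that a planar digraph of digirth at least $3$ has two disjoint feedback vertex sets, and Li and Mohar~\cite{LM} proved this for digirth at least $4$. For arcs and arbitrary digirth, Woodall's conjecture on dijoins takes the following form under planar duality.

\begin{conjecture}[Woodall, 1978~\cite{W}; planar case]\label{conj:W}
Every planar digraph of digirth $g$ has $g$ disjoint feedback arc sets.
\end{conjecture}

This is open even for $g=3$. Theorem~\ref{thm:DPV} suggests a version for vertices.

\begin{conjecture}\label{conj:V}
The vertices of a planar digraph of digirth $g\ge3$ can be partitioned into $g-2$ feedback vertex sets.
\end{conjecture}

The case $g=4$ is the theorem of Li and Mohar. The digraphs of Theorem~\ref{thm:DPV} show that $g-2$ cannot be replaced by $g-1$. The arcs whose tails lie in a feedback vertex set form a feedback arc set, so Conjecture~\ref{conj:V} would give Conjecture~\ref{conj:W} with $g-2$ in place of $g$.

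We do not settle either conjecture. We prove two relaxations of Conjecture~\ref{conj:V} for all planar digraphs, with the exact value $g-2$. We prove both conjectures asymptotically under an additional hypothesis on short cycles.

\subsection{Fractional packings}

The feedback vertex sets of $D$ have a \emph{fractional packing of value $k$} if some random feedback vertex set contains each vertex with probability at most $\frac1k$. By duality, this means that for all non-negative vertex weights, some feedback vertex set has at most a fraction $\frac1k$ of the total weight. Berman and Yaroslavtsev~\cite{BY}, improving on Goemans and Williamson~\cite{GW}, bounded the integrality gap of the weighted problem in planar digraphs by $\frac{12}5$. This gives a fractional packing of value $\frac{5g}{12}$.

\subsubsection*{Our contributions}

In Section~\ref{sec:passages} we prove the fractional form of Conjecture~\ref{conj:V}.

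\begin{theorem}\label{thm:fractional}
The feedback vertex sets of a planar digraph of digirth at least $g\ge3$ have a fractional packing of value $g-2$.
\end{theorem}

By Theorem~\ref{thm:DPV}, no value larger than $\frac{g^2}{g+2}=g-2+\frac4{g+2}$ can be guaranteed when $g=6$ or $g\ge8$.

The \emph{fractional dichromatic number} (see~\cite{HS}) is the least $c$ such that some random acyclic set of vertices contains each vertex with probability at least $\frac1c$. Taking complements in Theorems~\ref{thm:DPV} and~\ref{thm:fractional} gives the following bounds, which differ by $\frac{4}{(g+1)(g-2)(g-3)}$.

\begin{corollary}
For $g\ge4$, the supremum of the fractional dichromatic numbers of planar digraphs of digirth $g$ is at most $\frac{g-2}{g-3}$. For $g=6$ and $g\ge8$, it is at least $\frac{g^2}{g^2-g-2}$.
\end{corollary}

The same method gives an integral packing for the cycles of one orientation.

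\begin{theorem}\label{thm:onesided}
The vertices of a plane digraph of digirth at least $g\ge3$ can be partitioned into $g-2$ sets, each of which meets every clockwise directed cycle. The same holds for counterclockwise cycles. Consequently, there is a list of $g-2$ feedback vertex sets in which each vertex appears at most twice.
\end{theorem}

\subsection{Partitions}

Woodall's conjecture is known for source-sink connected digraphs~\cite{S82,FY} and for series-parallel digraphs~\cite{LW}; see~\cite{ACZ} for further cases. Its weighted version, proposed by Edmonds and Giles~\cite{EG}, was refuted by Schrijver~\cite{S80} with a planar example. Cornu\'ejols, Liu and Ravi~\cite{CLR} obtained approximate packings from nowhere-zero flows. In a planar digraph of digirth $g$, their results give $\lfloor\frac g4\rfloor$ disjoint feedback arc sets, and $\lfloor\frac{pg}{2p+1}\rfloor$ if the underlying graph has girth at least $6p$. Their method uses separate arcs for two arborescence packings, so it does not go beyond $\frac g2$.

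\subsubsection*{Our contributions}

Take $k$ independent samples of a random feedback vertex set. With high probability, each vertex is used the expected number of times up to an error of $O(\sqrt{k\log n})$; see~\cite{LiY} for this principle. The estimate says nothing when $k$ is fixed and $n$ grows. In Section~\ref{sec:rounding} we remove the dependence on $n$.

\begin{theorem}\label{thm:rounding}
Let $S$ be a random feedback vertex set of a planar digraph $D$, and let $k\ge1$ be an integer. There are feedback vertex sets $S_1,\dots,S_k$ of $D$ such that every vertex $v$ belongs to at most
\[
k\Pr[v\in S]+46\,k^{21/22}
\]
of them.
\end{theorem}

It follows that the Edmonds--Giles conjecture holds in the plane after a uniform sublinear increase of the weights.

\begin{corollary}\label{cor:EG}
Let $w$ be a non-negative weight function on the arcs of a planar digraph. Suppose that every directed cycle has weight at least $g$, where $g$ is a positive integer. Then there is a list of $g$ feedback arc sets in which each arc $a$ appears at most $w(a)+92\,g^{21/22}$ times.
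\end{corollary}

To obtain disjoint sets we use a robust form of the digirth. A cycle of the underlying graph is \emph{$r$-directed} if it can be traversed so that every run of consecutive backward arcs has fewer than $r$ arcs. The \emph{$r$-digirth} is the least length of an $r$-directed cycle. Thus the $1$-digirth is the digirth, and every $r$-digirth lies between the girth and the digirth. Our main result is proved in Section~\ref{sec:gates}.

\begin{theorem}\label{thm:main}
Let $1\le r\le g$ be integers and put $\eta=\sqrt{g^{21/22}/r}$. Let $D$ be a planar digraph of $r$-digirth at least $g$. For every positive integer $k\le(1-126\eta)g$, the vertices of $D$ can be partitioned into $k$ feedback vertex sets, and its arcs into $k$ feedback arc sets.
\end{theorem}

We state two special cases. In the first we take $r=g$. In the second, every $r$-directed cycle is directed.

\begin{corollary}\label{cor:main}\leavevmode
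\begin{enumerate}
\item[(i)] Every orientation of a planar graph of girth at least $g$ has $g-O(g^{43/44})$ disjoint feedback vertex sets.
\item[(ii)] Let $D$ be obtained from an arbitrary planar digraph by replacing each arc with a directed path. The paths may have different lengths. If $D$ has digirth $g$ and every path has length at least $g^{0.96}$, then $D$ has $(1-o(1))g$ disjoint feedback vertex sets.
\end{enumerate}
\end{corollary}

The error terms depend only on $g$. The leading constant is optimal, since each set must meet a shortest directed cycle. Table~\ref{tab} compares these results with the earlier ones.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|}
\hline
Packing & Old & New & Upper bound\\
\hline
Fractional, vertex sets, digirth $g\ge8$ & $\frac{5g}{12}$~\cite{BY} & $g-2$ & $g-2+\frac4{g+2}$~\cite{DPV}\\
\hline
Disjoint arc sets, girth $g$ & $\frac g2-O(1)$~\cite{CLR} & $g-O(g^{43/44})$ & $g$\\
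\hline
\end{tabular}
\caption{Guaranteed packings of feedback sets in planar digraphs. The new bound in the second row also holds for vertex sets.}\label{tab}
\end{table}

\subsection*{Definitions and notations}

Digraphs are finite and have no loops. Paths, cycles, distances and girth refer to the underlying undirected graph, unless the word ``directed'' is used. The parts of a partition may be empty.

Let $D$ be a plane digraph with set of faces $F$. We write $\operatorname{left}(a)$ and $\operatorname{right}(a)$ for the faces on the two sides of an arc $a$. For $Z\subseteq F$, let $\partial Z$ be the set of arcs that have exactly one of these two faces in $Z$. Let $f(Z)$ be the number of vertices incident both with a face in $Z$ and with a face outside $Z$. These vertices are exactly the ends of the arcs of $\partial Z$. For a vector $b$ we write $b(Z)=\sum_{z\in Z}b(z)$.

An \emph{elimination forest} of a graph is a rooted forest on the same vertex set such that each edge of the graph joins a vertex to one of its ancestors. Its \emph{height} is the largest number of vertices on a path from a root to a leaf. The \emph{treedepth} of the graph is the least height of an elimination forest.

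\section{Fractional packings: passages between faces}\label{sec:passages}

\subsection{Outline of the section}

Let $D$ be a plane digraph of digirth at least $g\ge3$. A set $U\subseteq F$ is \emph{closed} if $\operatorname{right}(a)\in U$ implies $\operatorname{left}(a)\in U$ for every arc $a$. Let $\cU$ be the family of closed sets other than $\emptyset$ and $F$. For a directed cycle $C$, the set $U_C$ of all faces on the left of $C$ belongs to $\cU$, and $\partial U_C$ is the set of arcs of $C$.

A \emph{passage} at a vertex $v$ is an ordered pair $(p_v,q_v)$ of faces incident with $v$, possibly equal. We regard it as an arc from $p_v$ to $q_v$ in a digraph on $F$. If it leaves $U_C$, then $v$ lies on $C$. Theorems~\ref{thm:fractional} and~\ref{thm:onesided} both follow from the next statement.

\begin{proposition}\label{prop:passages}
One can choose a passage at each vertex so that, for every $U\in\cU$, the number of passages leaving $U$ exceeds the number entering $U$ by at least $g-2$.
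\end{proposition}

A family of subsets of $F$ is \emph{crossing} if it contains $U\cap W$ and $U\cup W$ whenever it contains $U$ and $W$, with $U\cap W\neq\emptyset$ and $U\cup W\ne F$. Unions and intersections of closed sets are closed, so $\cU$ is crossing. We use the following classical results; see also~\cite{Sbook}.

\begin{theorem}\label{thm:tools}
Let $\mathcal K$ be a crossing family of non-empty proper subsets of a finite set $F$.
\begin{enumerate}
\item[(a)] \emph{(Lucchesi and Younger~\cite{LY}.)} In a planar digraph, the least size of a feedback arc set equals the largest number of arc-disjoint directed cycles.
\item[(b)] \emph{(Fujishige~\cite{Fu}.)} Suppose that $B=\{b\in\RR^F: b(F)=0,\ b(U)\ge1\text{ for all }U\in\mathcal K\}$ is non-empty. Then $\psi(Z)=\inf_{b\in B}b(Z)$ defines a supermodular function from $2^F$ to $\ZZ\cup\{-\infty\}$.
\item[(c)] \emph{(Frank~\cite{Fr}.)} Let $\varphi_1\colon2^F\to\ZZ\cup\{-\infty\}$ be supermodular and $\varphi_2\colon2^F\to\ZZ$ be submodular, with $\varphi_1\le\varphi_2$ and $\varphi_1(\emptyset)=\varphi_2(\emptyset)=0$. Then some $b\in\ZZ^F$ satisfies $\varphi_1(Z)\le b(Z)\le\varphi_2(Z)$ for all $Z\subseteq F$.
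\item[(d)] \emph{(Edmonds and Giles~\cite{EG}.)} For any digraph $(F,E)$, the polytope
\[
\{x\in[0,1]^E: x(\delta^+(U))-x(\delta^-(U))\ge1\text{ for all }U\in\mathcal K\}
\]
has integral vertices. Here $\delta^+(U)$ and $\delta^-(U)$ are the sets of arcs leaving and entering $U$.
\item[(e)] \emph{(Edmonds~\cite{E}.)} Let $o$ be a vertex of a digraph. If every non-empty vertex set avoiding $o$ is left by at least $k$ arcs, then there are $k$ arc-disjoint spanning trees directed towards $o$.
\end{enumerate}
\end{theorem}

Loops and parallel arcs are allowed in (d) and (e).

\subsection{Boundaries of closed sets: proof of Proposition~\ref{prop:passages}}

In the terminology of~\cite{DPV}, the boundary of a closed set is the union of a normal set of cycles. The next lemma is their count for normal sets, which we include for completeness.

\begin{lemma}\label{lem:euler}
Let $Z\in\cU$, and let $H$ be the digraph formed by the arcs of $\partial Z$ and their ends. Then $H$ contains a directed cycle, and $H$ has a feedback arc set of size at most $\frac{f(Z)-2}{g-2}$.
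\end{lemma}

\begin{proof}
Suppose that $\emptyset\ne Y\subsetneq F$ and that all arcs of $\partial Y$ have $Y$ on the same side. The set $\partial Y$ is non-empty because the dual graph is connected. Around each vertex, its arcs are alternately incoming and outgoing. Hence $\partial Y$ contains a directed cycle. Taking $Y=Z$ proves the first assertion.

Now let $Y$ be the set of faces of $D$ inside a given face of $H$. These faces are connected to each other across arcs outside $\partial Z$, so $Y\subseteq Z$ or $Y\cap Z=\emptyset$. Since $\partial Y\subseteq\partial Z$ and $Z$ is closed, the previous paragraph applies. Thus every face of $H$ has at least $g$ arcs on its boundary.

If $H$ has $m$ arcs, it therefore has at most $\frac{2m}g$ faces. It has $f(Z)$ vertices, so Euler's formula gives $f(Z)-2\ge m-\frac{2m}g$. Hence $H$ has at most $\frac mg\le\frac{f(Z)-2}{g-2}$ arc-disjoint directed cycles, and Theorem~\ref{thm:tools}(a) finishes the proof.
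\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:passages}]
Define $B$ and $\psi$ as in Theorem~\ref{thm:tools}(b), with $\mathcal K=\cU$. For an arc $a$, let $b_a\in\ZZ^F$ be the unit vector of $\operatorname{left}(a)$ minus the unit vector of $\operatorname{right}(a)$. For a closed set $U$, we have $b_a(U)=1$ if $a\in\partial U$, and $b_a(U)=0$ otherwise. By Lemma~\ref{lem:euler}, the vector $b_J=\sum_{a\in J}b_a$ belongs to $B$ for every feedback arc set $J$ of $D$. In particular, $B\neq\emptyset$.

We claim that $(g-2)\psi(Z)\le f(Z)$ for all $Z\subseteq F$.
\begin{itemize}
\item If $Z=\emptyset$ or $Z=F$, both sides are zero.
\item If $Z$ is not closed, then $b_a(Z)=-1$ for some arc $a$. Adding $b_a$ to a point of $B$ gives a point of $B$, so $\psi(Z)=-\infty$.
\item If $Z\in\cU$, let $J$ consist of the feedback arc set from Lemma~\ref{lem:euler} and all arcs outside $\partial Z$. Then $J$ is a feedback arc set of $D$, and $\psi(Z)\le b_J(Z)\le\frac{f(Z)}{g-2}$.
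\end{itemize}
The function $f$ is the cut function of a hypergraph on $F$, so it is submodular. Theorem~\ref{thm:tools}(c) now gives $b\in\ZZ^F$ with
\[
b(F)=0,\qquad b(U)\ge g-2\ \text{ for }U\in\cU,\qquad b(Z)\le f(Z)\ \text{ for }Z\subseteq F.
\]

It remains to realize $b$ by passages. Build a network whose nodes are the faces, together with two nodes $v',v''$ for each vertex $v$. Put an arc of capacity $1$ from $v'$ to $v''$. For each face $z$ incident with $v$, put arcs of infinite capacity from $z$ to $v'$ and from $v''$ to $z$.

Consider a node set $X$ whose outgoing capacity is finite, and let $Z=X\cap F$. Each vertex $v$ counted by $f(Z)$ has $v'\in X$ and $v''\notin X$. So this capacity is at least $f(Z)\ge b(Z)$. By the max-flow min-cut theorem, there is an integral flow with net outflow $b(z)$ at each face $z$ and zero at all other nodes.

If the flow uses $v'v''$, its unit comes from a face $p_v$ and goes to a face $q_v$. Otherwise, let $p_v=q_v$ be any face incident with $v$. The number of passages leaving a set $U$, minus the number entering it, is then $b(U)$.
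\end{proof}

\subsection{Packing the passages: proofs of Theorems~\ref{thm:fractional} and~\ref{thm:onesided}}

Fix passages as in Proposition~\ref{prop:passages}, and identify each passage with its vertex.

\begin{proof}[Proof of Theorem~\ref{thm:fractional}]
Apply Theorem~\ref{thm:tools}(d) to the digraph of passages and the family $\cU$. The constant vector $\frac1{g-2}$ lies in the polytope, so it is a convex combination of $0/1$ points of the polytope. For every directed cycle $C$, each of these points selects a passage leaving $U_C$, and hence a vertex of $C$. So they are the indicator vectors of feedback vertex sets.
\end{proof}

Arborescences are used in a similar way for dijoins in~\cite{SV,CLR}.

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
For each arc $a$ of $D$, add to the digraph of passages $g-2$ parallel arcs from $\operatorname{right}(a)$ to $\operatorname{left}(a)$. Let $o$ be the outer face. Every non-empty set $Z\subseteq F\setminus\{o\}$ is left by at least $g-2$ arcs. If $Z$ is closed, we use Proposition~\ref{prop:passages}, and otherwise we use the added arcs. By Theorem~\ref{thm:tools}(e), there are $g-2$ arc-disjoint spanning trees directed towards $o$.

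If $C$ is a counterclockwise directed cycle, then $o\notin U_C$, so each tree has an arc leaving $U_C$. No added arc leaves a closed set, so this arc is a passage. The passages of the trees thus form $g-2$ disjoint vertex sets that each meet all counterclockwise directed cycles. We add the unused vertices to the first set.

Reflecting the plane gives such a partition for clockwise cycles. For each $i$, the union of the $i$-th parts of the two partitions is a feedback vertex set.
\end{proof}

\section{Rounding: layerings and elimination forests}\label{sec:rounding}

\subsection{Outline of the section}

We first prove Theorem~\ref{thm:rounding} with an error that depends on the treedepth.

\begin{proposition}\label{prop:td}
Let $D$ be a planar digraph of treedepth at most $t$, where $t\ge2$, and let $S$ be a random feedback vertex set of $D$. For every integer $q\ge1$, there is a list of $q$ feedback vertex sets in which each vertex $v$ appears at most $q\Pr[v\in S]+2t^2\sqrt q$ times.
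\end{proposition}

We then reduce the treedepth by deleting vertices, in several ways, so that no vertex is deleted often.

\begin{proposition}\label{prop:layers}
For every planar graph $G$ and integer $a\ge1$, there is a list of $a^4$ sets $Z\subseteq V(G)$ such that each graph $G-Z$ has treedepth at most $3a^4$, and each vertex belongs to at most $4a^3$ of the sets.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:rounding} assuming Propositions~\ref{prop:td} and~\ref{prop:layers}]
Put $a=\lfloor k^{1/22}\rfloor$ and $q=\lfloor k/a^4\rfloor$, so that $q\ge a^{18}$. For each set $Z$ from Proposition~\ref{prop:layers}, apply Proposition~\ref{prop:td} to $D-Z$ and $S\setminus Z$ with $t=3a^4$, and add $Z$ to each of the resulting $q$ sets. This gives $a^4q$ feedback vertex sets of $D$. Complete the list to length $k$ with fewer than $a^4$ copies of $V(D)$.

The number of sets containing a vertex $v$ is at most
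\[
a^4\bigl(q\Pr[v\in S]+18a^8\sqrt q\bigr)+4a^3q+a^4\ \le\ k\Pr[v\in S]+\frac{18k}a+\frac{4k}a+\frac ka.
\]
Since $a\ge\frac12k^{1/22}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:EG}]
Apply Theorem~\ref{thm:tools}(d) to $\cU$ and to the dual digraph, which has an arc from $\operatorname{left}(a)$ to $\operatorname{right}(a)$ for each arc $a$. No dual arc enters a set $U\in\cU$, and $\partial U$ contains a directed cycle by the first paragraph of the proof of Lemma~\ref{lem:euler}. So the vector $\min(1,w/g)$ lies in the polytope, whose $0/1$ points are feedback arc sets. Hence some random feedback arc set contains each arc $a$ with probability at most $w(a)/g$.

Subdivide every arc once, and regard this random set as a set of subdivision vertices. Apply Theorem~\ref{thm:rounding} with $k=g$. Let $J_i$ be the set of arcs whose tail or subdivision vertex lies in $S_i$. Each $J_i$ is a feedback arc set, and an arc $a$ lies in at most $w(a)+2\cdot46\,g^{21/22}$ of them.
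\end{proof}

\subsection{Sampling piece by piece: proof of Proposition~\ref{prop:td}}

We sample the $q$ sets together, moving down an elimination forest. Planarity divides the forest into pieces of bounded size, each depending on the earlier choices through at most two vertices. We can then apply a union bound to each piece separately.

\paragraph{The pieces.}
Take an elimination forest of height at most $t$. Let $T_v$ be the set consisting of $v$ and its descendants. We may assume that each $D[T_v]$ is connected. Indeed, every connected subgraph has a vertex that is an ancestor of all its other vertices. We can therefore rebuild the forest by making this vertex the root in each component, deleting it, and repeating. The height does not increase.

Let $N_v$ be the set of proper ancestors of $v$ that have a neighbor in $T_v$, and put $B_v=N_v\cup\{v\}$. Then $|B_v|\le t$, and $N_u\subseteq B_v$ for each child $u$ of $v$. The two ends of each arc lie in a common set $B_v$.

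Call $v$ \emph{narrow} if $|N_v|\le2$, and \emph{wide} otherwise. Roots are narrow. Suppose that $v$ has $c\ge1$ wide children. Contracting $T_u$ for each such child $u$ gives a simple bipartite minor of $D$ with at most $c+t$ vertices and at least $3c$ edges. By planarity $3c\le2(c+t)-4$, so $c\le2t$.

The \emph{piece} of a narrow vertex $v$ consists of $v$ and all wide vertices whose nearest narrow ancestor is $v$. The pieces partition $V(D)$, and each has at most $(2t)^t$ vertices.

\paragraph{States.}
A \emph{state} on a vertex set $X$ consists of a subset of $X$, whose vertices are called \emph{deleted}, and a linear order on the rest of $X$. A state can be restricted to any subset of $X$. Let $\sigma$ be the random state on $V(D)$ that deletes $S$ and orders the other vertices by a topological order of $D-S$. A state on $X$ is \emph{possible} if it equals $\sigma|_X$ with positive probability.

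Suppose that we have a possible state $\sigma_v$ on each $B_v$, and that $\sigma_u$ and $\sigma_v$ agree on $N_u$ whenever $u$ is a child of $v$. We claim that
\begin{equation}\label{eq:set}
\{v: v\text{ is deleted in }\sigma_v\}
\end{equation}
is a feedback vertex set.

To see this, process the vertices with ancestors first, and maintain one state on the processed vertices that restricts to all their states $\sigma_v$. When $v$ is reached, the current state agrees with $\sigma_v$ on $N_v$. So we can either delete $v$ or insert it in the linear order, in agreement with $\sigma_v$. At the end, every arc with two undeleted ends goes forward in the order, because it does so in some possible state $\sigma_v$. This proves the claim.

\paragraph{Sampling.}
We build $q$ such families $(\sigma^i_v)_{v\in V(D)}$, for $1\le i\le q$, treating the pieces from the top down. For $X\subseteq B_u$, define
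\[
\operatorname{err}(u,X)=\max_{\mathcal E}\Bigl|\,\#\{i:\sigma^i_u|_X\in\mathcal E\}-q\Pr[\sigma|_X\in\mathcal E]\,\Bigr|,
\]
where $\mathcal E$ ranges over all sets of states on $X$. This is $q$ times a total variation distance.

Consider the piece of a narrow vertex $v$. The choices at the parent $v^*$ of $v$ give possible states $\alpha_1,\dots,\alpha_q$ on $N_v$. Put $e_v=\operatorname{err}(v^*,N_v)$. If $v$ is a root, the $\alpha_i$ are empty states and we put $e_v=0$.

Starting from a possible state $\alpha$ on $N_v$, perform the following experiment. Go down the piece. At each vertex $u$, choose a state on $B_u$ with the law of $\sigma|_{B_u}$, conditioned on the state already chosen on $N_u$. All chosen states are possible. If $\alpha$ is itself random with the law of $\sigma|_{N_v}$, then by induction the state chosen on $B_u$ has the law of $\sigma|_{B_u}$.

Run this experiment independently from each of $\alpha_1,\dots,\alpha_q$. Fix a vertex $u$ of the piece, a set $X\subseteq B_u$ with $|X|\le2$, and a set $\mathcal E$ of states on $X$. Let $\varphi(\alpha)\in[0,1]$ be the probability that the experiment started at $\alpha$ gives a state on $X$ that lies in $\mathcal E$. Then $\#\{i:\sigma^i_u|_X\in\mathcal E\}$ is a sum of $q$ independent indicators, with mean $\sum_i\varphi(\alpha_i)$. By the definition of $e_v$, this mean is within $e_v$ of
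\[
q\,\mathbb E\bigl[\varphi(\sigma|_{N_v})\bigr]=q\Pr[\sigma|_X\in\mathcal E].
\]
By Hoeffding's inequality, the sum differs from its mean by more than $\lambda=2t\sqrt q$ with probability at most $2\exp(-8t^2)$.

There are at most $(2t)^t$ choices of $u$ and at most $t^2$ choices of $X$. There are at most five states on $X$, and so at most $32$ choices of $\mathcal E$. Since $64\,t^2(2t)^t\exp(-8t^2)<1$, we can fix an outcome for which
\begin{equation}\label{eq:err}
\operatorname{err}(u,X)\le e_v+\lambda\qquad\text{for all $u$ in the piece and all }X\subseteq B_u\text{ with }|X|\le2.
\end{equation}

In particular, $e_w\le e_v+\lambda$ for every narrow vertex $w$ whose parent is in this piece. Once all pieces have been treated, we therefore have $e_v\le(t-1)\lambda$ for every narrow $v$. Taking $X=\{u\}$ in~\eqref{eq:err} shows that each vertex $u$ lies in at most $q\Pr[u\in S]+t\lambda$ of the $q$ sets~\eqref{eq:set}. \qed

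\subsection{Deleting layers: proof of Proposition~\ref{prop:layers}}

Proposition~\ref{prop:layers} is a form of the fractional treedepth-fragility of planar graphs, studied by Dvo\v r\'ak and Sereni~\cite{DS} as an extension of Baker's technique~\cite{Baker}. The method is theirs. We give the proof because we also need a bound on the number of sets.

We use the following two facts. The first is the product structure theorem~\cite{DJMMUW}, after completing a graph of treewidth at most $3$ to a chordal graph. For the second, see~\cite{DMW,KP}.

\begin{itemize}
\item For every planar graph $G$, there are a chordal graph $H$ with clique number at most $4$ and maps $\pi\colon V(G)\to V(H)$ and $\ell\colon V(G)\to\ZZ$ with the following properties. For each edge $uv$, the vertices $\pi(u)$ and $\pi(v)$ are equal or adjacent, and $|\ell(u)-\ell(v)|\le1$. At most three vertices share any value of $(\pi,\ell)$.
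\item Let $L_0,L_1,\dots$ be the distance layers from a vertex of a connected chordal graph $H$ with clique number at most $w+1$, where $w\ge1$. Then each $H[L_j]$ has clique number at most $w$. For $j\ge1$, the neighbors in $L_{j-1}$ of any component of $H[L_j]$ form a clique.
\end{itemize}

\begin{lemma}\label{lem:chordal}
Let $H$ be a chordal graph with clique number at most $w+1$. There are maps $\mu_1,\dots,\mu_w\colon V(H)\to\ZZ/a\ZZ$ such that, for every $z\in(\ZZ/a\ZZ)^w$, deleting the vertices $x$ with $\mu_i(x)=z_i$ for some $i$ leaves a graph of treedepth at most $a^w$.
\end{lemma}

\begin{proof}
We use induction on $w$. If $w=0$, then $H$ has no edges. For $w\ge1$ we may assume that $H$ is connected. Take its distance layers, and let $\mu_w$ be the index of the layer modulo $a$. Define $\mu_1,\dots,\mu_{w-1}$ by applying the induction hypothesis to each component $Q$ of each layer.

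Fix $z$. The surviving vertices of each $Q$ have an elimination forest of height at most $a^{w-1}$. The surviving neighbors of $Q$ in the previous layer form a clique, so any two of them are in the ancestor relation in a forest of that layer. If there are such neighbors, attach the roots of the forest of $Q$ to the deepest one. This gives an elimination forest of the surviving graph. Every $a$-th layer has been deleted, so its height is at most $a\cdot a^{w-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:layers}]
Take $H,\pi,\ell$ as above, and apply Lemma~\ref{lem:chordal} with $w=3$. For $z\in(\ZZ/a\ZZ)^4$, let $Z$ consist of the vertices $v$ such that $\mu_i(\pi(v))=z_i$ for some $i\le3$, or $\ell(v)\equiv z_4\pmod a$. Each vertex lies in at most $4a^3$ of these sets.

On a component of $G-Z$, the map $\ell$ takes fewer than $a$ values. So at most $3a$ vertices of the component have the same image under $\pi$. In the forest given by Lemma~\ref{lem:chordal}, replace each node by a path on its preimages in the component, suppressing the nodes with no preimage. The result is an elimination forest of the component, of height at most $3a\cdot a^3$.
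\end{proof}

\section{Partitions: gates}\label{sec:gates}

\subsection{Outline of the section}

The sets given by Theorem~\ref{thm:rounding} overlap. To separate them, we select certain edges, called gates, and reserve $M$ disjoint vertex sets for each gate. Any one of these sets can stand in for the gate. The reservation must waste almost none of the length of any cycle.

\begin{proposition}\label{prop:gates}
Let $G$ be a planar graph of girth at least $r\ge200$, and let $M$ be an integer with $1\le M\le r/100$. There is a set $\Gamma$ of edges, the \emph{gates}, and there are pairwise disjoint vertex sets $L(e,j)$, for $e\in\Gamma$ and $0\le j<M$, such that:
\begin{enumerate}
\item[(i)] every cycle containing a gate $e$ meets each of the $M$ sets $L(e,j)$;
\item[(ii)] every cycle $C$ contains at least $|C|\left(\frac1M-\frac{77}r\right)$ gates;
\item[(iii)] every path with $r$ edges contains a gate.
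\end{enumerate}
\end{proposition}

We first deduce the main theorem and then construct the gates.

\subsection{Contracting to the gates: proof of Theorem~\ref{thm:main}}

Since $k\ge1$, we have $\eta<\frac1{126}$ and so $r>126^2$. A cycle with fewer than $r$ arcs would be $r$-directed and shorter than $g$. Hence the underlying graph has girth at least $r$. Put $M=\lceil\eta r\rceil$. As $\eta r\ge\sqrt r>79$, we have
\[
M\le\frac r{100}\qquad\text{and}\qquad\frac{79M}r\le80\eta.
\]
Apply Proposition~\ref{prop:gates}. By (ii), every cycle contains a gate, so the other arcs form a forest. Contract them. We obtain a planar digraph $D'$ whose arcs are the gates.

Let $C'$ be a directed cycle of $D'$. Joining its arcs by paths in the contracted trees gives a cycle $C$ in $D$ whose gates are exactly the arcs of $C'$. Traverse $C$ so that these gates are forward arcs. By (iii), every run of backward arcs has fewer than $r$ arcs. Thus $C$ is $r$-directed, and $|C|\ge g$. By (ii), the digirth of $D'$ is at least
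\[
h=\left\lceil g\left(\frac1M-\frac{77}r\right)\right\rceil\ge23.
\]
Since $g\ge r$, we have $h-2\ge g\left(\frac1M-\frac{79}r\right)\ge(1-80\eta)\frac gM$.

Apply Theorems~\ref{thm:fractional} and~\ref{thm:rounding} to $D'$. We have $k\le(1-80\eta)(1-46\eta)g$ and $k^{21/22}\le g^{21/22}=\eta^2r\le\eta M$. So we obtain feedback vertex sets $S_1,\dots,S_k$ of $D'$ such that each vertex lies in at most
\[
\frac k{h-2}+46\,k^{21/22}\le(1-46\eta)M+46\eta M=M
\]
of them. Let $J_i$ be the set of gates whose tail in $D'$ lies in $S_i$. Then $J_i$ is a feedback arc set of $D'$, and each gate $e$ lies in at most $M$ of the sets $J_i$. Give distinct indices $j(e,i)\in\{0,\dots,M-1\}$ to those $i$ with $e\in J_i$, and put
\[
V_i=\bigcup_{e\in J_i}L\bigl(e,j(e,i)\bigr).
\]
The sets $V_1,\dots,V_k$ are pairwise disjoint.

Let $C$ be a directed cycle of $D$. Its gates form a non-empty closed directed walk in $D'$. For each $i$, one of them therefore lies in $J_i$, and then $C$ meets $V_i$ by (i). So each $V_i$ is a feedback vertex set. Adding the unused vertices to $V_1$ gives the partition of the vertices. Classifying the arcs by the part containing their tail gives the partition of the arcs. \qed

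\subsection{Layering a spanning forest: proof of Proposition~\ref{prop:gates}}

The next lemma is the argument used by Oveis Gharan and Saberi~\cite{OS} to construct thin trees, stated in the dual graph. The distance between two edges is the least distance between an end of one and an end of the other.

\begin{lemma}\label{lem:thin}
Let $d\ge1$ be an integer, and let $G$ be a planar graph of girth greater than $10d$. There is a set $R$ of edges, pairwise at distance at least $d$, such that $G-R$ is a forest.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, the empty graph being trivial. Deleting a vertex of degree at most $1$ changes neither the cycles nor the distances between other vertices. So assume that the minimum degree is at least $2$.

Then $G$ has a path $v_1\dots v_{2d}$ of vertices of degree $2$. This is clear if some component is a cycle. Otherwise, suppress the vertices of degree $2$ in one component. By Euler's formula, the resulting plane multigraph has a face of length at most $5$. Before the suppression, the boundary of this face contained a cycle, of length greater than $10d$. So one of its edges came from suppressing at least $2d$ vertices.

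Apply the induction hypothesis to $G'=G-\{v_1,\dots,v_{2d}\}$, and add $v_dv_{d+1}$ to the resulting set. Every cycle not contained in $G'$ uses this edge. The edge is at distance at least $d$ from $V(G')$. A path between vertices of $G'$ that leaves $G'$ has length greater than $2d$, so the other distances remain at least $d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gates}]
Put $d=\lceil r/11\rceil$. Then $10d<r$ and $4M\le d$. Take $R$ from Lemma~\ref{lem:thin}, and root each component of the forest $T=G-R$. The \emph{depth} of a vertex is its distance in $T$ from the root.

Call $v$ \emph{marked} if its depth is a positive multiple of $M$. For a marked vertex $v$, let $e_v$ be the edge to its parent. For $0\le j<M$, let $L(e_v,j)$ be the set of descendants of $v$ at distance $j$ from $v$ in $T$, where $L(e_v,0)=\{v\}$. Let $X_v$ be the union of these $M$ sets. The sets $X_v$ are pairwise disjoint.

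Call $v$ \emph{clean} if no edge of $R$ has an end in $X_v$. The gates are the edges $e_v$ for the clean marked vertices $v$.

\medskip\noindent\emph{Proof of (i).}
Let $v$ be clean. Every edge with an end in $X_v$ belongs to $T$. A cycle that enters $X_v$ through $e_v$ must leave through another edge, and this edge starts in $L(e_v,M-1)$. On the way, the cycle meets every set $L(e_v,j)$.

\medskip\noindent\emph{Gates on vertical paths.}
A path of $T$ is \emph{vertical} if it joins a vertex to one of its descendants, or is a single vertex. Let $u$ and $v$ be distinct marked vertices on a vertical path, at distance $s$ along it, and suppose that neither is clean. Choose $x\in X_u$ and $y\in X_v$, each with an incident edge of $R$. Their distance in $T$ is at most $s+2M-2$.

If the two edges of $R$ are distinct, this distance is at least $d$. If they coincide, then $xy$ closes a cycle of length at most $s+2M-1$, and this length is at least $r$. In both cases $s\ge d-2M\ge d/2$.

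Now take a vertical path with $m$ edges. At least $m/M-1$ of its edges have a marked lower end, and at most $1+2m/d$ of these ends are not clean. So the path contains at least
\begin{equation}\label{eq:vertical}
\frac mM-\frac{2m}d-2
\end{equation}
gates.

\medskip\noindent\emph{Proof of (ii).}
Let $C$ be a cycle with $\rho$ edges in $R$. Then $1\le\rho\le|C|/d$. Every path of $T$ is the union of two edge-disjoint vertical paths. So $C-R$ splits into $2\rho$ vertical paths, of total length $|C|-\rho$. By~\eqref{eq:vertical}, the number of gates on $C$ is at least
\[
\frac{|C|-\rho}M-\frac{2|C|}d-4\rho\ \ge\ \frac{|C|}M-\frac{7|C|}d\ \ge\ |C|\left(\frac1M-\frac{77}r\right).
\]

\noindent\emph{Proof of (iii).}
A path with $r$ edges has $\rho\le1+r/d$ edges in $R$, and its other edges split into $2\rho+2$ vertical paths. The number of its gates is therefore at least
\[
\frac rM-\frac{2r}d-5\rho-4\ \ge\ \frac rM-\frac{7r}d-9\ \ge\ 100-77-9>0.\qedhere
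\]
\end{proof}

\section{Conclusion}

The value $g-2$ of Conjecture~\ref{conj:V} is attained in every planar digraph by a fractional packing, and by a partition for the cycles of either orientation. It is attained asymptotically by a partition into feedback vertex sets when the $r$-digirth is at least $g$ for some $r$ much larger than $g^{21/22}$.

We do not know whether every planar digraph of digirth $g$ has $(1-o(1))g$ disjoint feedback vertex sets, or even that many disjoint feedback arc sets. Theorems~\ref{thm:fractional} and~\ref{thm:rounding} hold for all planar digraphs, so only the step in Section~\ref{sec:gates} is missing. There the $r$-digirth is used twice. It provides the girth needed to construct the gates, and it prevents the contraction from creating short directed cycles. We have not tried to optimize the exponent $\frac{21}{22}$. Any smaller exponent in Theorem~\ref{thm:rounding} carries over to Theorem~\ref{thm:main}.

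Finally, Theorem~\ref{thm:fractional} fails on the torus. For even $g\ge10$, take three disjoint directed paths with $\frac g2$ vertices each, and add an arc from the last vertex of each path to the first vertex of each other path. The underlying graph is a subdivision of $K_{3,3}$, so it is toroidal. This digraph has digirth $g$ and $n=\frac{3g}2$ vertices, and it satisfies $\fvs=2>\frac n{g-2}$. Hence the supremum of $\fvs/n$ at digirth $g$ is larger on the torus than in the plane, which gives a negative answer to the closing question of~\cite{DPV}.

\end{document}
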